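\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\EDIT}{\mathrm{EDIT}}
\newcommand{\DTWD}{\mathrm{DTWD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\istep}{\textsf{step}}
\newcommand{\imove}{\textsf{move}}
\newcommand{\itest}{\textsf{test}}
\newcommand{\Pass}{\mathrm{Pass}}
\newcommand{\Close}{\mathrm{Close}}
\newcommand{\Eval}{\mathrm{Eval}}

\title{Tight Hardness of LCS on $k$ Binary Strings,\\
and Sharper Barriers for Sequence Similarity Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic programming finds the longest common subsequence (LCS) of $k$ strings of
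length $n$ in $O(n^k)$ time. Abboud, Backurs and Vassilevska Williams showed that
the exponent is conditionally optimal over an alphabet of size $O(k)$, and asked
whether an alphabet of fixed size is enough.

We show that two letters are enough for every $k\ge2$. An $O(n^{k-\eps})$ time
algorithm for $k$ binary strings would refute the $k$-Orthogonal Vectors
conjecture, and would beat exhaustive search exponentially for satisfiability of
formulas of subexponential size. For $k\ge3$ it would do the same for
nondeterministic branching programs of subexponential size, and for general
circuits of truly subquadratic size.

Our reduction spends only $O(s\log^2s)$ symbols per vector on a formula of size
$s$. For two sequences it applies to binary LCS, binary Edit-Distance, and the
dynamic time warping distance (DTWD) over three symbols. Hence the barrier to
$O(n^2/\log^{7+\eps}n)$ time, which Abboud and Bringmann proved for LCS over
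growing alphabets, holds for all three measures on their smallest hard alphabets.
\end{abstract}

\section{Introduction}

Comparing sequences is a routine task in biology, text processing and the analysis
of time series. The usual measures of similarity are computed by filling in a table
with one dimension for each sequence, and no algorithm is known that is
polynomially faster in the worst case. Fine-grained reductions explain this by
showing that a faster algorithm would also speed up a basic search problem. Many of
these reductions get their control over alignments by introducing new letters, while
the alphabets met in applications are small and fixed. This paper gives one
reduction that needs no such letters, works for any number of sequences, and is
nearly linear in the size of the predicate that it encodes.

\paragraph{LCS.}
The $k$-LCS problem asks for the length of a longest string that is a subsequence of
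each of $k$ given strings. For fixed $k$ it takes $O(n^k)$ time. For two strings
over a constant alphabet this can be improved to $O(n^2/\log^2n)$, as it can for
the closely related Edit-Distance~\cite{MP80}.

\paragraph{DTWD.}
Dynamic time warping compares two sequences that may run at different speeds. Two
markers traverse the sequences, and the distances between the symbols under them are
added up. The standard algorithm is quadratic. Binary inputs are an exception, and
can be handled in linear time~\cite{Kus21}.

\paragraph{Hardness assumption.}
Lower bounds for these problems have traditionally been stated under the Strong
Exponential Time Hypothesis (SETH). Refutations of SETH for formulas of bounded
clause width were announced in October 2026; see the account in~\cite{Chu26}, which
also records that the $k$-Orthogonal Vectors conjecture remains open. We make no use
of SETH. We start from satisfiability of much richer classes, and from the following
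conjecture. Its case $k=2$ is the assumption of~\cite{ABV15}.

\begin{conjecture}[$k$-Most-Orthogonal Vectors]\label{conj}
Fix $k\ge2$. Given $k$ lists of $N$ vectors in $\{0,1\}^d$ and an integer $r$,
consider the problem of deciding whether there are vectors $x_0,\dots,x_{k-1}$, one
from each list, with $\sum_{h=1}^d\prod_tx_t[h]\le r$. There is no $\eps>0$ for
which this can be done in $O(N^{k-\eps}\poly(d))$ time.
\end{conjecture}

The case $r=0$ is $k$-Orthogonal Vectors, so the $k$-Orthogonal Vectors conjecture
implies Conjecture~\ref{conj}.

\paragraph{Previous work.}
Following the lower bound of Backurs and Indyk for Edit-Distance~\cite{BI15},
Abboud, Backurs and Vassilevska Williams~\cite{ABV15} proved quadratic hardness of
LCS over seven symbols and of DTWD over five. Independently, Bringmann and
K\"unnemann~\cite{BK15} proved it for binary LCS, binary Edit-Distance and
one-dimensional DTWD. Kuszmaul~\cite{Kus19} brought the alphabet for DTWD down to
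three symbols.

For $k$ strings, \cite{ABV15} gives an $n^{k-o(1)}$ bound over an alphabet of size
$O(k)$, and singles out as a main open question whether the alphabet can be made
independent of $k$. For binary strings, the only earlier bounds we know are the
quadratic one inherited from $k=2$ and the one from Pietrzak's reduction from
Clique~\cite{Pie03}, whose exponent is a small fraction of $k$.

Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16} weakened the
assumption to satisfiability of formulas of size $2^{o(m)}$, or of nondeterministic
branching programs of size $2^{o(\sqrt m)}$, on $m$ variables. Call the length of
the output sequences divided by the length of the input lists the \emph{overhead} of
a reduction. Theirs is $s^{O(1)}$, with a large exponent, for formulas of size $s$,
and $S^{O(\log S)}$ for branching programs of size $S$. They also treat $k$-LCS,
over a large alphabet.

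Abboud and Bringmann~\cite{AB18} reduced the overhead for LCS of two strings to
$s^{1+O(1/\log\log\sigma)}$ over $\sigma$ letters. They deduced that
$O(n^2/\log^{7+\eps}n)$ time over alphabets of size $\omega(1)$ would give a new
Formula-SAT algorithm. They left open the best overhead for Edit-Distance, and
suggested that a very efficient OR gadget for it might not exist.

\subsection{Our results}

Our main theorem answers the question of~\cite{ABV15} with the smallest possible
alphabet. For $k\ge3$ it also needs a weaker assumption than was known to suffice
over any alphabet.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $0<\eps\le1$. Suppose that the LCS of $k$ binary strings of length
$n$ can be computed in $O(n^{k-\eps})$ time. Then:
\begin{enumerate}
\item[(a)] Conjecture~\ref{conj} is false for this $k$.
\item[(b)] Satisfiability of De Morgan formulas with $m$ variables and size
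$2^{o(m)}$ can be decided in $2^{(1-\eps/k+o(1))m}$ time.
\item[(c)] If $k\ge3$, the same running time is achieved for nondeterministic
branching programs of size $2^{o(m)}$, and for fan-in two circuits of size
$O(m^{2-\delta})$ and any depth, for every fixed $\delta>0$.
\end{enumerate}
\end{theorem}

For $k=2$, parts (a) and (b) were known~\cite{BK15,AHVW16}. There our improvement is
in the overhead. In the \emph{$k$-Tuple} problem we are given a Boolean function $F$
and $k$ lists of $N$ vectors, and we ask whether $F$ accepts some choice of one
vector from each list.

\begin{theorem}\label{thm:formula}
For every $k\ge2$, the $k$-Tuple problem for a De Morgan formula of size $s\ge2$
reduces to one instance of $k$-LCS on binary strings of length
$O(k^2Ns\log^2s)$. For $k=2$ it also reduces to one instance of either of
\begin{itemize}
\item Edit-Distance on binary strings of length $O(Ns\log^2s)$, and
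\item DTWD over three symbols on sequences of length $O(Ns\log^2s)$.
\end{itemize}
\end{theorem}

All our reductions are deterministic and take time linear in their input and output.
Theorem~\ref{thm:formula} answers the question of~\cite{AB18} on Edit-Distance with
an overhead within $O(\log^2s)$ of linear. It has the following consequence.

\begin{corollary}\label{cor:logs}
If binary LCS, binary Edit-Distance, or DTWD over three symbols can be computed in
$O(n^2/\log^{7+\eps}n)$ time for some $\eps>0$, then satisfiability of De Morgan
formulas with $m$ variables and size $m^{3+\eps/4}$ can be decided in
$O(2^m/m^{1+\eps/3})$ time.
\end{corollary}

Here the SAT algorithm runs on a word RAM with $\Theta(m)$-bit words. The model
of~\cite{AB18} charges a further factor $m^{1+o(1)}$ for simulating such words. A
polynomial saving over $2^m$ remains, so the conclusion contradicts their hypothesis
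on formulas of supercubic size. None of the three alphabets can be made smaller:
unary LCS and Edit-Distance are trivial, and binary DTWD takes linear time.

Finally, part (c) of Theorem~\ref{thm:main} comes from replacing the quasipolynomial
overhead for branching programs by a polynomial one.

\begin{theorem}\label{thm:bp}
For every $k\ge3$, the $k$-Tuple problem for a nondeterministic branching program of
size $S$ reduces to one instance of $k$-LCS on binary strings of length
$O(k^2NS^3)$.
\end{theorem}

We do not know whether Theorem~\ref{thm:bp} holds for $k=2$.

\subsection{Technical contribution}

The reductions of~\cite{ABV15,AHVW16,AB18} wrap gadgets inside other gadgets. Each
layer has to be protected from the ones inside it, by fresh letters or by longer
padding. Our strings have a single layer of blocks, each of length $O(k^2)$ whatever
the formula. One string is read as a program and the others as tapes, and the state
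of the computation is held in the positions reached on the tapes. Using positions as
memory is familiar from the parameterized complexity of LCS over large
alphabets~\cite{Gui11,EST15}. Our task is to do it with two letters and without
giving up a string.

The main step is an inequality that holds block by block. We put a price of $2$ on
every tape block that a common subsequence uses up. After paying, each program block
earns at most a fixed amount, and it earns that amount only if it executes its
instruction correctly. An incorrect step can therefore never be made up for
elsewhere. In~\cite{ABV15} each string but the first has a private padding letter.
Here it has a private \emph{place} inside the block.

The second step evaluates $F$ by walking a token through a $(k-1)$-dimensional maze.
A formula needs one dimension and logarithmic width. With two dimensions, routes can
pass one another, and any branching program can be followed directly.

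Several ingredients come from earlier work. Repeating a letter to give it weight,
and selecting vectors by sliding lists past each other, appear
in~\cite{BI15,ABV15,BK15}. Long runs of zeros and ones serve as guards
in~\cite{BK15}. Reading a formula as a path problem is classical, and saving width
by treating the larger subformula differently is the idea behind register
allocation~\cite{SU70}. The passage from Edit-Distance to DTWD is that
of~\cite{ABV15,Kus19}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are to base two. Strings and lists are
numbered from $0$ to $k-1$.

\subsection{Formal definitions of the similarity measures}

\begin{definition}[LCS]
$\LCS(P_0,\dots,P_{k-1})$ is the largest length of a string that is a subsequence of
every $P_t$.
\end{definition}

\begin{definition}[Edit-Distance]
$\EDIT(X,Y)$ is the least number of single-symbol insertions, deletions and
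substitutions that turn $X$ into $Y$.
\end{definition}

\begin{definition}[DTWD over symbols]
A traversal of $X$ and $Y$ is a sequence of index pairs from $(1,1)$ to $(|X|,|Y|)$
in which each step increases one or both indices by one. Its cost is the number of
its pairs $(i,j)$ with $X[i]\ne Y[j]$. The least cost is $\DTWD(X,Y)$.
\end{definition}

Our binary strings will have different lengths. For LCS this is easily repaired.

\begin{lemma}\label{lem:equal}
Let $L=\max_t|P_t|$ and $P_t'=0^{L-|P_t|}1^LP_t$. Then every $P'_t$ has length $2L$,
and $\LCS(P'_0,\dots,P'_{k-1})=L+\LCS(P_0,\dots,P_{k-1})$.
\end{lemma}

\begin{proof}
The lower bound is clear. Some $P'_t$ equals $1^LP_t$, so a common subsequence that
starts with $0$ has length at most $L$. One that starts with $1$ is a subsequence of
every $1^LP_t$. After its first $L$ symbols are removed, it is a subsequence of
every $P_t$.
\end{proof}

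\subsection{Satisfiability and Orthogonal Vectors}

A \emph{De Morgan formula} is a binary tree with gates $\wedge,\vee$ and with
literals at the leaves. Its size $|F|$ is its number of leaves. A
\emph{nondeterministic branching program} is an acyclic directed multigraph with a
start node and a different accept node. Each edge is labelled by a literal or by the
constant $1$. It accepts an input if some path from the start node to the accept
node has only true labels. Its size is its number of nodes and edges.

\begin{definition}[$k$-Tuple]
We are given lists $\{x_t^0,\dots,x_t^{N-1}\}\subseteq\{0,1\}^d$ for $0\le t<k$, and
a formula or branching program $F$ with $k$ arguments of $d$ bits each. The question
is whether $F(x_0^{i_0},\dots,x_{k-1}^{i_{k-1}})=1$ for some $i_0,\dots,i_{k-1}$.
\end{definition}

\begin{lemma}\label{lem:split}
Satisfiability of $F$ on $m$ variables is an instance of $k$-Tuple with the same $F$
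and $N=2^{\lceil m/k\rceil}$. The problem in Conjecture~\ref{conj} is an instance of
$k$-Tuple with a formula of size $\poly(k,d)$.
\end{lemma}

\begin{proof}
For the first part, add dummy variables, divide the variables into $k$ equal groups,
and list all assignments to each group, as in~\cite{Wil05}. For the second, apply a
threshold function to the $d$ conjunctions $\bigwedge_tx_t[h]$. Threshold functions
have explicit De Morgan formulas of polynomial size, obtained from carry-save
addition~\cite{Weg87}.
\end{proof}

\section{Hardness for LCS}\label{sec:lcs}

This section proves the LCS part of Theorem~\ref{thm:formula}, and with it parts (a)
and (b) of Theorem~\ref{thm:main}. We pass through the following intermediate
problem.

\begin{definition}[Tape program]
There are $k-1$ tapes. Tape $t\in[k-1]$ has cells $1,\dots,n_t$, and each cell
carries a subset of the colors $\{1,2,3,4\}$. Each tape has a head, which starts at
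position $0$. The program is a list of $M$ instructions of three kinds.
\begin{itemize}
\item \istep: every head advances by one cell.
\item \imove: every head advances by one or two cells, with a free choice for each
head.
\item $\itest(C)$, where $C$ is a set of one or two colors: every head advances by
one cell. The test passes if some color of $C$ is carried by all the cells now under
the heads.
\end{itemize}
For each $\itest(C)$ in the program, we require that no cell of tape $1$ carries two
colors of $C$. The program \emph{accepts} if it has an execution in which all tests
pass and each head $t$ ends on cell $n_t$.
\end{definition}

\subsection{Reducing tape programs to binary LCS}

\begin{lemma}\label{lem:tape}
From a tape program one can construct an integer $E$ and binary strings
$P_0,\dots,P_{k-1}$, with $|P_0|=O(k^2M)$ and $|P_t|=O(k^2n_t)$ for $t\ge1$, such
that $\LCS(P_0,\dots,P_{k-1})\ge E$ if and only if the program accepts.
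\end{lemma}

\begin{proof}
Let $q=k+3$. For a vector $u$ of $q$ nonnegative integers, define the \emph{block}
\[
G(u,W)=0^{7k}\;1^W\,0^{u[1]}\,1^W\,0^{u[2]}\,1^W\cdots0^{u[q]}\,1^W .
\]
We call $0^{7k}$ its \emph{leading run} and $0^{u[h]}$ its \emph{slot} $h$. We regard
the block as having $q+1$ separate runs of ones, even when some slots are empty.
Slots $1,\dots,4$ belong to the colors, and slot $4+t$ belongs to head $t$.

Instruction $j$ becomes the block $A_j=G(\alpha_j,7k)$, where $\alpha_j$ is
\begin{itemize}
\item zero for a \istep;
\item $2$ in every head slot, and zero elsewhere, for a \imove;
\item $1$ in the slots of the colors of $C$, and zero elsewhere, for $\itest(C)$.
\end{itemize}
Cell $i$ of tape $t$ becomes the block $B_{t,i}=G(\gamma_{t,i},7k+2)$. In a color
slot, $\gamma_{t,i}$ is $1$ if the cell carries that color and $0$ otherwise. It is
$0$ in the slot of head $t$, and $2$ in the slots of all other heads. The two extra
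ones in each run will be needed only in Section~\ref{sec:dtwd}. Set
\[
P_0=A_1A_2\cdots A_M,\qquad P_t=B_{t,1}B_{t,2}\cdots B_{t,n_t}\quad(t\in[k-1]).
\]
Let $\beta=7k(q+2)$ be the length of $G(0,7k)$. Let $g_j=1$ if instruction $j$ is a
test and $g_j=0$ otherwise. The target is
\[
E=M\beta+\sum_{j=1}^Mg_j+2\sum_{t=1}^{k-1}(n_t-M).
\]
Note that $|A_j|\le\beta+2(k-1)$, and that the slots of a tape block hold at most
$4+2(k-2)=2k$ zeros in total. The lemma follows from the next two claims.

\begin{claim}\label{cl:yes}
If the program accepts, there is a common subsequence of length $E$.
\end{claim}

\begin{proof}
Fix an accepting execution, and define vectors $z_j\le\alpha_j$ as follows. For a
\istep, $z_j=0$. For a test, $z_j$ is the unit vector of a color that makes it pass.
For a \imove, $z_j$ is $2$ in the slots of the heads that advance by two, and zero
elsewhere. Let $Z_j=G(z_j,7k)$ and $Z=Z_1\cdots Z_M$. Then $Z$ is a subsequence of
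$P_0$. Head $t$ advances by two exactly $n_t-M$ times, so $|Z|=E$.

We embed $Z_j$ in the blocks of $P_t$ whose cells head $t$ enters during instruction
$j$. A run $1^{7k}$ is always placed on the first $7k$ symbols of a run $1^{7k+2}$.
If the head advances by one, to cell $i$, then $z_j\le\gamma_{t,i}$, and we embed
$Z_j$ in $B_{t,i}$ run by run. If it advances by two, to cell $i$, then $z_j$ is at
most both $\gamma_{t,i-1}$ and $\gamma_{t,i}$ in every slot except $4+t$. We embed
the part of $Z_j$ before that slot run by run in $B_{t,i-1}$. The two zeros of the
slot go to the leading run of $B_{t,i}$, and the remaining runs go to the
corresponding runs of $B_{t,i}$.
\end{proof}

\begin{claim}\label{cl:no}
Every common subsequence $Z$ has $|Z|\le E$. If $|Z|=E$, the program accepts.
\end{claim}

\begin{proof}
Fix an embedding of $Z$ in each string. The embedding in $P_0$ splits $Z$ as
$Z_1\cdots Z_M$, where $Z_j$ is the part that lies in $A_j$. For $t\in[k-1]$, let
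$\varphi_t(j)$ be the index of the block of $P_t$ that receives the last $1$ of
$Z_1\cdots Z_j$. If there is no such $1$, let $\varphi_t(j)=0$. Put
\[
\delta_t(j)=\varphi_t(j)-\varphi_t(j-1)\ge0,\qquad
e_j=\sum_{t=1}^{k-1}\bigl(\delta_t(j)-1\bigr).
\]
Call $j$ \emph{correct} if taking each head $t$ from $\varphi_t(j-1)$ to
$\varphi_t(j)$ is allowed by instruction $j$ and, for a test, makes it pass. We show
that
\begin{equation}\label{eq:key}
|Z_j|\le\beta+g_j+2e_j,\qquad\text{with equality only if $j$ is correct.}
\end{equation}
This suffices. Indeed, $\sum_je_j=\sum_t(\varphi_t(M)-M)$ and $\varphi_t(M)\le n_t$,
so summing~\eqref{eq:key} gives $|Z|\le E$. Equality forces every $j$ to be correct
and $\varphi_t(M)=n_t$ for every $t$. The functions $\varphi_t$ then describe an
accepting execution.

Since $e_j\ge-(k-1)$, inequality~\eqref{eq:key} holds strictly if
$|Z_j|<\beta-2(k-1)$. So assume $|Z_j|\ge\beta-2(k-1)$. Then $Z_j$ omits at most
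$4(k-1)$ symbols of $A_j$. In particular, it keeps more than $2k$ zeros of the
leading run, and it keeps part of every run of ones. Let $z[h]$ be the number of
zeros that it keeps from slot $h$. We establish two facts for each $t$.

\medskip\noindent\textbf{(i) All ones of $Z_j$ lie in blocks of $P_t$ of index
greater than $\varphi_t(j-1)$. Hence $\delta_t(j)\ge1$.}
Let $i=\varphi_t(j-1)$. There is nothing to prove if $i=0$. Otherwise $Z_j$ is
embedded to the right of some $1$ of $B_{t,i}$, and at most $2k$ zeros of $B_{t,i}$
lie to the right of that $1$. But $Z_j$ begins with more than $2k$ zeros. Its
embedding therefore leaves $B_{t,i}$ before its first $1$.

\medskip\noindent\textbf{(ii) If $\delta_t(j)=1$, then $z\le\gamma_{t,i}$ for
$i=\varphi_t(j)$.}
By (i), all ones of $Z_j$ lie in $B_{t,i}$. A zero kept from slot $h$ is between two
of these ones, so it is placed in some slot $h'$ of $B_{t,i}$. At least
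$7kh-4(k-1)$ ones precede it in $Z_j$. If $h'<h$, the number of ones that precede
its image in $B_{t,i}$ is at most
\[
(h-1)(7k+2)\le7kh-7k+2(q-1)=7kh-5k+4<7kh-4(k-1),
\]
which is impossible. Counting the ones that follow it, with $q+1-h$ in place of $h$,
excludes $h'>h$ in the same way. So $h'=h$, which proves (ii).

\medskip
Let $U=\{t:\delta_t(j)\ge2\}$. By (i), $e_j\ge|U|$. Also
$|Z_j|\le\beta+\sum_hz[h]$. It remains to compare $\sum_hz[h]$ with $g_j+2e_j$.

\textbf{The \istep\ case.} Here $\sum_hz[h]=0\le2e_j$. Equality means that every
$\delta_t(j)$ is $1$.

\textbf{The \imove\ case.} Only head slots contribute, each at most $2$. For
$t\notin U$, fact (ii) gives $z[4+t]=0$. So $\sum_hz[h]\le2|U|\le2e_j$. Equality
forces $e_j=|U|$, which means that every $\delta_t(j)$ is $1$ or $2$.

\textbf{The $\itest(C)$ case.} If $e_j\ge1$, then $\sum_hz[h]\le2<1+2e_j$. If
$e_j=0$, then (ii) applies to all tapes. So $z[h]=1$ is possible only if $h\in C$
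and color $h$ is carried by cell $\varphi_t(j)$ of tape $t$ for every $t$. By the
requirement on tape $1$, there is at most one such color. Thus $\sum_hz[h]\le1$,
with equality only if the test passes.

This proves~\eqref{eq:key}.
\end{proof}

Every block has length $O(k^2)$, which gives the stated lengths.
\end{proof}

\subsection{Reducing $k$-Tuple to tape programs}

We describe $F$ by a maze on the board $[w]^{k-1}$, where $w\ge2$. Two points are
\emph{adjacent} if they differ by at most one in every coordinate. In particular, a
point is adjacent to itself. A \emph{box} is a product of $k-1$ arbitrary subsets of
$[w]$.

\begin{definition}[Maze]
A maze of width $w$ and length $\ell$ consists of distinct points $\sigma,\tau$ and
$\ell$ rounds. Round $r$ has a box $\Pi_r=\Pi_{r,1}\times\dots\times\Pi_{r,k-1}$. It
may also have a \emph{ferry}, which is a point $c_r$ with $c_r[1]\notin\Pi_{r,1}$,
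together with a label $\lambda_r$ that is a literal or the constant $1$. On input
$x$, the \emph{open} points of round $r$ are the points of $\Pi_r$, and the ferry if
its label is true. In each round a token must go to an open point adjacent to its
current one.

The maze \emph{computes} $F$ if the following holds for every $x$. From $\tau$, the
set of points where the token can finish is $\{\tau\}$. From $\sigma$, it is
$\{\sigma,\tau\}$ if $F(x)=1$, and $\{\sigma\}$ otherwise.
\end{definition}

\begin{lemma}\label{lem:maze}
Given a maze of width $w$ and length $\ell$ that computes $F$, the $k$-Tuple problem
for $F$ reduces to a tape program with $M,n_1,\dots,n_{k-1}=O(N\ell w)$.
\end{lemma}

\begin{proof}
Upper indices of list vectors are taken modulo $N$.

\paragraph{The tapes.}
A \emph{segment} consists of $w+2$ cells, numbered $0,\dots,w+1$. For
$t\in[k-1]$, the \emph{page} of a vector $x_t^i$ consists of $\ell$ segments, one
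for each round. Cell $p$ of segment $r$ carries
\begin{itemize}
\item color $1$ if $p\in\Pi_{r,t}$;
\item color $2$ if round $r$ has a ferry with $c_r[t]=p$, unless $\lambda_r$ is a
literal of argument $t$ that is false on $x_t^i$.
\end{itemize}
The \emph{body} of tape $t$ consists of pages $0,\dots,2N-1$, where page $i$ is the
page of $x_t^i$. In the last segment of each of the pages $0,\dots,N-1$, we add
color $3$ to cell $\sigma[t]$. In the last segment of every page, we add color $4$
to cell $\tau[t]+1$. The body has $K=2N\ell(w+2)$ cells. The tape consists of $K$
colorless cells, the body, and $K$ more colorless cells, so $n_t=3K$.

\paragraph{The program.}
There are three phases.
\begin{enumerate}
\item Perform $K$ \imove\ instructions and then $\itest(\{3\})$.
\item For $j=1,\dots,N$, and within each $j$ for $r=1,\dots,\ell$, perform two
\imove\ instructions, $w-2$ \istep\ instructions and $\itest(C)$. Here $C=\{1\}$ if
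round $r$ has a ferry whose label is a literal of argument $0$ that is false on
$x_0^j$. Otherwise $C=\{1,2\}$.
\item Perform $\itest(\{4\})$ and then $K$ \imove\ instructions.
\end{enumerate}
Thus $M=2K+2+N\ell(w+1)\le3K$. No cell of tape $1$ carries both colors $1$ and $2$,
because $c_r[1]\notin\Pi_{r,1}$. So this is a valid tape program.

\paragraph{Correctness.}
The first phase can bring each head, independently, to any cell of its body. Its
test passes exactly when each head $t$ is on cell $\sigma[t]$ of the last segment of
some page $o_t\in\{0,\dots,N-1\}$. Fix these offsets and put
\[
x^{(j)}=\bigl(x_0^j,\;x_1^{o_1+j},\dots,x_{k-1}^{o_{k-1}+j}\bigr),\qquad j\in[N].
\]

In the second phase, the instructions for a pair $(j,r)$ advance each head by $w+1$,
$w+2$ or $w+3$ cells, at its own choice. A head on cell $p[t]\in[w]$ of one segment
thus reaches cell $p'[t]\in\{p[t]-1,p[t],p[t]+1\}$ of the next. By induction, this
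is segment $r$ of page $o_t+j\le2N-1$. The cells reached all carry color $1$ exactly
when $p'\in\Pi_r$. They all carry color $2$, with $2\in C$, exactly when $p'$ is the
ferry of round $r$ and its label is true on $x^{(j)}$. So the test passes exactly
when $p'$ is open, and in that case $p'\in[w]^{k-1}$.

The successful executions of the second phase therefore correspond to the walks of a
token that starts at $\sigma$ and runs through the maze $N$ times, on the inputs
$x^{(1)},\dots,x^{(N)}$. The test of the third phase passes exactly when this walk
ends at $\tau$. Each head is then at a position between $K+1$ and $2K$, from which
$K$ moves can take it to $3K$.

Since the maze computes $F$, a walk that ends at $\tau$ exists if and only if
$F(x^{(j)})=1$ for some $j$. Every tuple of list vectors equals $x^{(j)}$ for
suitable $j$ and offsets. The lemma follows.
\end{proof}

\subsection{Reducing formulas to mazes}

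Our mazes are assembled from one gadget, which offers a ride from one point to
another.

\begin{lemma}\label{lem:ferry}
Let $\Pi$ be a box in which no two distinct points are adjacent, and let $u\ne v$ be
points of $\Pi$. Let $c_1,\dots,c_f$, with $f\ge2$, be points such that
\begin{itemize}
\item consecutive points $c_i,c_{i+1}$ are adjacent;
\item no $c_i$ has the same first coordinate as a point of $\Pi$;
\item the only adjacent pairs $(c_i,p)$ with $p\in\Pi$ are $(c_1,u)$ and $(c_f,v)$.
\end{itemize}
Consider $f+1$ rounds with box $\Pi$, where round $i\le f$ has ferry $c_i$ with
label $\lambda$ and the last round has no ferry. A token that starts in $\Pi$ can
finish where it started. If it starts at $u$ and $\lambda$ is true, it can also
finish at $v$. There are no other possibilities.
\end{lemma}

\begin{proof}
The token can always stand still. To reach another point of $\Pi$ it must use the
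ferry, so $\lambda$ must be true. It can board only at $c_1$, from $u$, or at $c_f$,
from $v$. It can leave only from $c_1$, to $u$, or from $c_f$, to $v$. The only ride
that changes its position is therefore $u,c_1,\dots,c_f,v$, and this ride is
available when $\lambda$ is true.
\end{proof}

\begin{lemma}\label{lem:formula}
For every $k\ge2$, a De Morgan formula $F$ of size $s\ge2$ is computed by a maze of
width $O(\log s)$ and length $O(s\log s)$.
\end{lemma}

\begin{proof}
Let $D=\lfloor\log s\rfloor+2$ and $w=3D+1$. For $0\le a\le D$, \emph{station} $a$
is the point $(3a+1,1,\dots,1)$. Every set of stations is a box. We use two
operations.

The operation $\Close(a)$ is a single round with no ferry, whose box consists of all
stations but $a$. A token at $a$ cannot continue, and a token at any other station
stays there.

The operation $\Pass(a,b,\lambda)$, for $a\ne b$, is the gadget of
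Lemma~\ref{lem:ferry}. Its box consists of the stations that are not strictly
between $a$ and $b$. Its ferry visits, in order from $a$ to $b$, the $3|a-b|-1$
board points on the line strictly between these two stations. It has at most $3D$
rounds. We apply it only when the token is at a station of its box.

For a formula $H$ and stations $a<b$ with $b-a\ge1+\lfloor\log|H|\rfloor$, we define
a sequence of operations $\Eval(H,a,b)$. At a gate, name the two subformulas so that
$|H_1|\le|H_2|$.
\begin{align*}
\Eval(\lambda,a,b)&=\Pass(a,b,\lambda);\ \Close(a),\\
\Eval(H_1\vee H_2,a,b)&=\Pass(a,a+1,1);\ \Eval(H_1,a+1,b);\ \Eval(H_2,a,b),\\
\Eval(H_1\wedge H_2,a,b)&=\Eval(H_1,a,b-1);\ \Pass(b-1,a,1);\ \Close(b-1);\
\Eval(H_2,a,b).
\end{align*}
At a gate we have $b-a\ge2$ and
$\lfloor\log|H_1|\rfloor\le\lfloor\log|H|\rfloor-1$, so the recursive calls are well
defined.

\begin{claim}\label{cl:eval}
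In $\Eval(H,a,b)$, a token that starts at a station outside $\{a,\dots,b-1\}$ can
finish there and nowhere else. A token that starts at $a$ can finish only at $b$,
and it can do so if and only if $H$ is true.
\end{claim}

\begin{proof}
We use induction on $|H|$. A station outside $\{a,\dots,b-1\}$ belongs to the box of
every round and is never the origin of a $\Pass$. This gives the first statement.
Now let the token start at $a$. For a literal, the second statement follows from
Lemma~\ref{lem:ferry}.

For $H_1\vee H_2$, the token first chooses between $a$ and $a+1$. From $a+1$ it gets
through $\Eval(H_1,a+1,b)$ exactly when $H_1$ is true. It is then at $b$, where it
stays. From $a$ it waits through that call, and then gets through $\Eval(H_2,a,b)$
to $b$ exactly when $H_2$ is true.

For $H_1\wedge H_2$, the token gets through the first call exactly when $H_1$ is
true, and it is then at $b-1$. It has to ride back to $a$, since $b-1$ is closed
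next. From $a$ it reaches $b$ exactly when $H_2$ is true.
\end{proof}

The maze is $\Pass(0,1,1);\ \Eval(F,1,D)$, with $\sigma$ at station $0$ and $\tau$
at station $D$. By Claim~\ref{cl:eval} it computes $F$. Each node of $F$ contributes
at most two operations, and each operation has $O(\log s)$ rounds.
\end{proof}

Lemmas~\ref{lem:formula} and~\ref{lem:maze} give a tape program with
$M,n_t=O(Ns\log^2s)$. Lemmas~\ref{lem:tape} and~\ref{lem:equal} turn it into $k$
binary strings of a common length $O(k^2Ns\log^2s)$. This proves the LCS part of
Theorem~\ref{thm:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (a) and (b)]
Apply this reduction after Lemma~\ref{lem:split}. In (a) the strings have length
$N\poly(d)$, so the total time is $O(N^{k-\eps}\poly(d))$. In (b) they have length
$2^{m/k+o(m)}$, so the total time is $2^{(1-\eps/k+o(1))m}$. Building the strings
fits within these bounds because $k-\eps\ge1$.
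\end{proof}

\section{Hardness for DTWD}\label{sec:dtwd}

We now complete the proof of Theorem~\ref{thm:formula}. Let $k=2$, and let
$X=P_0$, $Y=P_1$ and $E$ be given by Lemma~\ref{lem:tape}. We first show that these
same strings are hard for Edit-Distance, and then pad them for DTWD.

\subsection{Reducing $2$-Tuple to Edit-Distance}

\begin{lemma}\label{lem:inject}
If the tape program accepts, there is an increasing map $\iota:[|X|]\to[|Y|]$ such
that $X[i]=Y[\iota(i)]$ for at least $E$ indices $i$.
\end{lemma}

\begin{proof}
Start from the embedding in Claim~\ref{cl:yes}, which maps $E$ symbols of $X$ to
equal symbols of $Y$. It omits only zeros in slots, and in each slot it keeps all
the zeros or none. An omitted slot holds at most two zeros, and it directly follows
a run $1^{7k}$. That run was placed on the first $7k$ symbols of a run $1^{7k+2}$,
whose last two symbols are unused. Map the omitted zeros to them, in order.
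\end{proof}

\begin{lemma}\label{lem:edit}
$\EDIT(X,Y)\le|Y|-E$ if and only if the tape program accepts.
\end{lemma}

\begin{proof}
If it accepts, take $\iota$ from Lemma~\ref{lem:inject}. Substitute the at most
$|X|-E$ symbols that differ from their images, and insert the $|Y|-|X|$ symbols
outside the image of $\iota$.

Conversely, in any sequence of edits from $X$ to $Y$, the untouched symbols form a
common subsequence, and every other symbol of $Y$ needs an edit of its own. Hence
$\EDIT(X,Y)\ge|Y|-\LCS(X,Y)$. If the program does not accept, this exceeds $|Y|-E$.
\end{proof}

\subsection{Reducing $2$-Tuple to DTWD}

Let $\#$ be a third symbol. Form $\widehat X=\#\,X[1]\,\#\,X[2]\,\#\cdots
X[|X|]\,\#$, and form $\widehat Y$ in the same way. Add copies of $\#$ at the front
of the shorter sequence to make the lengths equal. Kuszmaul~\cite{Kus19} showed that
such interleaving turns Edit-Distance into DTWD. We prove the case that we need
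directly.

\begin{lemma}\label{lem:dtwd}
$\DTWD(\widehat X,\widehat Y)\le|Y|-E$ if and only if the tape program accepts.
\end{lemma}

\begin{proof}
Suppose that it accepts, and take $\iota$ from Lemma~\ref{lem:inject}. Traverse the
leading copies of $\#$ at no cost, and then handle the bits of $Y$ in order. If
$j=\iota(i)$, advance both markers to $X[i]$ and $Y[j]$, and then both to the
following $\#$. Otherwise advance only the second marker, to $Y[j]$ and then to the
following $\#$. Each bit of $Y$ costs at most one, and at least $E$ of them cost
nothing.

For the converse, we show that every traversal costs at least $|Y|-\LCS(X,Y)$. Call
a position of $\widehat Y$ \emph{charged} if the traversal ever pairs it with a
different symbol. The cost is at least the number of charged positions. Let
$Y[j_1],\dots,Y[j_f]$ be the uncharged bits, in order. For each of them choose a
position $p_a$ of $\widehat X$ that is paired with it. Then $p_1\le\dots\le p_f$ and
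$\widehat X[p_a]=Y[j_a]$. The distinct positions among the $p_a$ spell a common
subsequence of $X$ and $Y$. So $p_a=p_{a+1}$ for at least $f-\LCS(X,Y)$ indices $a$.
For each such $a$, the $\#$ that follows $Y[j_a]$ is paired with the bit at $p_a$,
and is charged. The number of charged positions is thus at least
$(|Y|-f)+(f-\LCS(X,Y))$.
\end{proof}

Lemmas~\ref{lem:edit} and~\ref{lem:dtwd} finish the proof of
Theorem~\ref{thm:formula}.

\begin{proof}[Proof of Corollary~\ref{cor:logs}]
Take $s=m^{3+\eps/4}$. Lemma~\ref{lem:split} and Theorem~\ref{thm:formula} give
sequences of length $O(2^{m/2}m^{3+\eps/4}\log^2m)$. The assumed algorithm processes
them in time
\[
O\!\left(\frac{2^m\,m^{6+\eps/2}\log^4m}{m^{7+\eps}}\right)
=O\!\left(\frac{2^m}{m^{1+\eps/3}}\right).\qedhere
\]
\end{proof}

\section{Hardness for $k$-LCS from branching programs}

With three or more strings the board has a second dimension, so a ferry can travel
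past other stations without touching them.

\begin{lemma}\label{lem:bp}
For every $k\ge3$, a nondeterministic branching program of size $S$ is computed by a
maze of width $O(S)$ and length $O(S^2)$.
\end{lemma}

\begin{proof}
Delete the edges that leave the accept node, which does not change the function.
Number the nodes from $0$ in topological order, and let $w=3S$. We write only the
first two coordinates of a point; all others equal $1$. Node $a$ gets the station
$(1,3a+1)$. The stations form a box $\Pi$, and no two of them are adjacent. Let
$\sigma$ and $\tau$ be the stations of the start node and the accept node.

Go through the edges in nondecreasing order of their tails. For an edge from $a$ to
$b$ with label $\lambda$, append the gadget of Lemma~\ref{lem:ferry} with box $\Pi$,
label $\lambda$ and route
\[
(2,3a+1),\ (3,3a+1),\ (3,3a+2),\ \dots,\ (3,3b+1),\ (2,3b+1).
\]
Points with first coordinate $3$ are adjacent to no station. The two ends of the
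route are adjacent only to the stations of $a$ and $b$, respectively. So the lemma
applies. Finish with one round that has the box $\{\sigma,\tau\}$ and no ferry.

A token changes station only along an edge with a true label. Conversely, it can
follow any path with true labels, since the edges of a path are offered in the right
order. It can always stand still at $\sigma$ or $\tau$, and it cannot get from
$\tau$ to another station. The last round removes all other outcomes. So the maze
computes the function of the program. It has at most $S$ gadgets, each with $O(S)$
rounds.
\end{proof}

Theorem~\ref{thm:bp} follows from Lemmas~\ref{lem:bp}, \ref{lem:maze},
\ref{lem:tape} and~\ref{lem:equal}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (c)]
For a branching program of size $2^{o(m)}$, Lemma~\ref{lem:split} and
Theorem~\ref{thm:bp} give strings of length $2^{m/k+o(m)}$. We conclude as in
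part~(b).

For circuits we use a theorem of Williams~\cite[Section~4.1]{Wil25}: there is a
Turing machine that, given a bounded fan-in circuit of size $s\ge m$ and an
assignment to its $m$ inputs, evaluates the circuit in space
$\sqrt s\cdot\poly(\log s)$. Fix the circuit, and add a step counter to the machine.
Its configuration graph is then an acyclic branching program for the circuit. This
program has size $2^{\sqrt s\,\poly(\log s)}$, and it can be written down within a
time bound of the same form. For $s=O(m^{2-\delta})$ this is $2^{o(m)}$, so the
first part of the proof applies.
\end{proof}

\end{document}
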